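\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ub}{\overline{U}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[A Lagrangian proof of the delta-shock profile]{A Lagrangian proof of the delta-shock profile for the pressureless Euler-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bae, Kim and Kwon described the first singularity of steep solutions to the pressureless Euler-Poisson system of cold ions: the velocity forms a $C^{1/3}$ cusp and the density blows up like $|x-x_*|^{-2/3}$. We give a short proof of their theorem, under weaker assumptions on the data and without self-similar analysis. The Jacobian of the particle flow obeys a second order ODE in which the singular density does not appear. A single bound on the electron density keeps this Jacobian $C^2$-close to that of the Burgers flow up to the blow-up time, and the blow-up rates then follow from Taylor's formula. We also show that, before the blow-up time, the density profile must in general be centered at a moving point.

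\smallskip
\noindent{\it Keywords}: Euler-Poisson system; Cold ion; Singularity; Delta-shock; Lagrangian coordinates
\end{abstract}

\maketitle

\section{Introduction}

In dimensionless variables, cold ions surrounded by Boltzmann electrons are governed by
\begin{subequations}\label{EP}
\begin{align}
&\rho_t+(\rho u)_x=0,\label{EP1}\\
&u_t+uu_x=-\phi_x,\label{EP2}\\
&-\phi_{xx}=\rho-e^\phi.\label{EP3}
\end{align}
\end{subequations}
Here $x\in\R$ and $t\ge-\ve$. The ions have density $\rho>0$ and velocity $u$, the potential is $\phi$, and $e^\phi$ is the density of the electrons.

Smooth solutions of \eqref{EP} exist for a short time \cite{LLS}, and criteria for their breakdown were found in \cite{Liu,BCK,CKKT}. These works use characteristics, and they do not describe the shape of the singularity. The shape was determined by Bae, Kim and Kwon \cite{BKK} for steep initial data. Their proof, the only one we know of, follows the modulated self-similar method of \cite{BSV}. It closes seven bootstrap assumptions by means of weighted maximum principles, a weighted estimate for the Poisson equation, and inequalities for the Burgers profile taken from \cite{BKK2}.

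We show that characteristics are enough to obtain the whole result. Our proof has one bootstrap assumption, an upper bound for $e^\phi$. Besides standard calculus inequalities, the only result we quote is local existence.

\subsection{Characteristics of the Burgers equation}
Let $X(\alpha,t)$ be the position of the particle that starts from $\alpha$ at time $-\ve$, and let $w=\partial_\alpha X$. We make the time-independent change of scale
\begin{equation}\label{scale}
\alpha=\ve^{3/2}y,\qquad t=\ve(s-1),\qquad W(y,s):=w(\alpha,t),\qquad g(y):=\ve u_0'(\alpha),\qquad R(y):=\rho_0(\alpha),
\end{equation}
where $(\rho_0,u_0)=(\rho,u)(\cdot,-\ve)$. For the Burgers equation one has $W=1+sg$. If $g$ has a non-degenerate minimum $g(0)=-1$, then $W$ is comparable to $(1-s)+y^2$ for small $y$ and $s$ close to $1$. At $s=1$ the position is thus cubic in $y$, the velocity is linear in $y$, and $1/W$ is of size $y^{-2}$. This explains the exponents $1/3$ and $-2/3$. We shall prove that for \eqref{EP} one still has $W=1+sg+O(\ve)$ in $C^2$, up to the blow-up time.

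Reading a cusp off the degeneracy of a smooth flow map is a classical idea; see \cite{Al}. It was used in \cite{NSV} in place of self-similar analysis for the Euler equations with azimuthal symmetry. The ODE \eqref{wODE} for $w$ is taken from \cite{BCK}, and bounding the life span by discarding $e^\phi$ goes back to \cite{Liu}. What we add is the observation that this ODE can be differentiated twice in $\alpha$ with bounds that survive the blow-up, together with the estimates of $e^\phi$ and $\phi_x$ that make this possible.

\subsection{Conditions on the initial data}
Write $\|f\|_{C^k}:=\max_{j\le k}\sup_\R|f^{(j)}|$ and fix any $K\ge6$. We assume that
\begin{gather}
(\rho_0-1,u_0)\in H^4(\R)\times H^5(\R),\qquad \inf\rho_0>0,\qquad u_0(0)=0,\label{A0}\\
g(0)=-1,\qquad g'(0)=0,\qquad g''(0)=6,\qquad \|g\|_{C^3}\le K,\label{A1}\\
1+g(y)\ge\frac{y^2}{K(1+y^2)}\quad\text{for all }y\in\R,\label{A2}\\
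\ve\|R\|_{C^2}\le K,\qquad \int_x^{x+1}\rho_0\le K\quad\text{for all }x\in\R.\label{A3}
\end{gather}
For $\ve\le 1$, condition \eqref{A3} holds whenever $\|\rho_0\|_{C^2}\le K$. No closeness to the Burgers profile and no pointwise decay rate is required.

In \cite{BKK} the blow-up point is specified through the modulation equations
\begin{equation}\label{mod}
\dot\tau=-(\tau-t)^2\phi_{xx},\qquad
\dot\kappa=-\frac{\phi_{xxx}}{(\tau-t)u_{xxx}}-\phi_x,\qquad
\dot\xi=\frac{\phi_{xxx}}{u_{xxx}}+\kappa,\qquad
(\tau,\kappa,\xi)(-\ve)=(0,0,0),
\end{equation}
in which the derivatives of $u$ and $\phi$ are evaluated at $(\xi(t),t)$. Our estimates do not use \eqref{mod}. We solve it at the end in order to recover the statement of \cite{BKK}.

Let $[f]_{C^\beta}:=\sup_{x\ne x'}|f(x)-f(x')|/|x-x'|^\beta$. The constants $C$ and $c$ depend only on $K$. The constants implicit in $\lesssim$ and $\sim$ may depend on the data, on $\ve$ and on $\beta$, but not on the point in space-time.

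\begin{theorem}\label{main}
For every $K\ge6$ there is $\ve_0(K)>0$ with the following property. Let $0<\ve<\ve_0$ and assume \eqref{A0}--\eqref{A3}. Then \eqref{EP} has a unique maximal solution with $(\rho-1,u)\in C([-\ve,T_*);H^4\times H^5)$. It satisfies $(\rho,u)\in(C^3\times C^4)(\R\times[-\ve,T_*))$, and $|T_*|\le C\ve^2$. The system \eqref{mod} has a unique solution on $[-\ve,T_*)$, with $\tau(t)>t$, and $(\tau,\kappa,\xi)$ tends to a limit $(T_*,u_*,x_*)$ as $t\nearrow T_*$. Moreover:
\begin{enumerate}[(i)]
\item $\sup_{t<T_*}[u(\cdot,t)]_{C^\beta}<\infty$ for $0\le\beta\le1/3$, and $\lim_{t\nearrow T_*}[u(\cdot,t)]_{C^\beta}=\infty$ for $\beta>1/3$.
\item For $1/3<\beta\le1$ and $t$ close to $T_*$,
\[
[u(\cdot,t)]_{C^\beta}\sim(T_*-t)^{-\frac{3\beta-1}{2}}.
\]
\item For $(x,t)$ close to $(x_*,T_*)$ with $t<T_*$,
\begin{equation}\label{profile}
|\rho(x,t)-1|\sim\frac{1}{(T_*-t)+|x-\xi(t)|^{2/3}}.
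\end{equation}
Here $\xi(t)$ can be replaced by $x_*-u_*(T_*-t)$. It can be replaced by $x_*$ if and only if $u_*=0$.
\end{enumerate}
\end{theorem}

The hypotheses of \cite[Theorem 1.1]{BKK} imply ours with $K=\max\{7,\|\rho_0\|_{C^2}\}$; see Section~\ref{compare}. The threshold $\ve_0$ in \cite{BKK} depends on $\|\rho_0\|_{C^3}$, $\inf\rho_0$ and $\|(\rho_0-1,u_0)\|_{L^2}$ (Proposition 2.4 there), so the dependence on $K$ is not a new restriction. The restriction $\beta\le1$ in (ii) is implicit in \cite{BKK}, since the seminorm is infinite for $\beta>1$. Two points of the statement in \cite{BKK} need correction. All our references to that paper are to its arXiv version.

First, the numerical constants in its derivative bounds are incompatible with $g''(0)=6$ and have to be enlarged. We make no use of this, as Theorem~\ref{main} allows arbitrary constants.

Second, the density profile is printed there with $x_*$ in place of $\xi(t)$, although the quantity estimated in Step 4 of its proof is centered at $\xi(t)$, as in \eqref{profile}. The printed formula is correct in the frame moving with velocity $u_*$, and the two formulas agree in the limit $t\nearrow T_*$. In the original frame the printed formula is false when $u_*\ne0$, and Section~\ref{example} shows that this case occurs once the constants are enlarged.

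\emph{Outline of the paper:} In Section~\ref{sec2} we introduce the Lagrangian variables, state the main estimate and deduce Theorem~\ref{main}. The main estimate is proved in Section~\ref{sec3}. The Appendix contains the standard continuation argument, the comparison with \cite{BKK}, and the example with $u_*\neq0$.

\section{Estimates in the Lagrangian variables}\label{sec2}

\subsection{Lagrangian variables}
We use \cite[Theorem 1]{LLS} in the following form. Under \eqref{A0}, the system \eqref{EP} has a unique local solution such that $(\rho-1,u,\phi)$ is continuous in time with values in $H^4\times H^5\times H^6$ and $\inf\rho>0$. As the proof there shows, the time of existence is bounded below in terms of $\inf\rho_0$ and the norm of the data. Let $T_*\le\infty$ be the maximal existence time. By the equations, each time derivative costs one space derivative, so $(\rho,u)\in C^3\times C^4$ jointly in $(x,t)$. We also need the usual continuation criterion, whose proof is recalled in Section~\ref{cont-pf}.

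\begin{lemma}\label{cont}
If $T_*<\infty$, then $u_x$ is unbounded on $\R\times[-\ve,T_*)$.
\end{lemma}

Define $X$ by $\dot X=u(X,t)$ and $X(\alpha,-\ve)=\alpha$, where the dot denotes $\partial_t$. For $t<T_*$ the map $X(\cdot,t)$ is a diffeomorphism of $\R$. Its derivative $w=\exp\int_{-\ve}^tu_x(X,t')\,dt'$ is positive, and it is bounded in $C^3(\R)$ on compact time intervals. By \eqref{EP1} and \eqref{EP2},
\begin{equation}\label{lag}
\rho(X,t)=\frac{\rho_0}{w},\qquad u_x(X,t)=\frac{\dot w}{w},\qquad \ddot X=-\phi_x(X,t).
\end{equation}
Differentiating the last identity in $\alpha$ and using \eqref{EP3}, we get
\begin{equation}\label{wODE}
\ddot w=\rho_0-e^{\phi(X,t)}w.
\end{equation}
In the variables \eqref{scale}, with $n(y,s):=e^{\phi(X(\alpha,t),t)}$ and $0\le s<s_*:=1+T_*/\ve$, this reads
\begin{equation}\label{WODE}
W_{ss}=\ve^2(R-nW),\qquad W(\cdot,0)=1,\qquad W_s(\cdot,0)=g.
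\end{equation}

\subsection{The main estimate}
\begin{proposition}\label{prop}
Assume \eqref{A0}--\eqref{A3}, with $\ve$ small in terms of $K$. Then $s_*\le1+2K\ve\le2$, and for $0\le s<s_*$,
\[
\|\phi_x(\cdot,t)\|_{L^\infty}\le C,\qquad \|W_{ss}(\cdot,s)\|_{C^2}\le C\ve.
\]
\end{proposition}

The proof is given in Section~\ref{sec3}.

\subsection{Proof of Theorem~\ref{main}}\label{thm-pf}
Throughout, $\sigma:=T_*-t$ and $\ve$ is small in terms of $K$.

\medskip
\emph{Step 1: The shape of the Jacobian.}
By Proposition~\ref{prop}, $W$ and $W_s$ extend continuously in $C^2(\R)$ to $s=s_*$, and
\begin{equation}\label{close}
\|W(\cdot,s)-1-sg\|_{C^2}+\|W_s(\cdot,s)-g\|_{C^2}\le C\ve,\qquad 0\le s\le s_*.
\end{equation}
We have $\inf_yW(y,s_*)=0$, since otherwise $u_x=W_s/(\ve W)$ would stay bounded as $t\nearrow T_*$, contrary to Lemma~\ref{cont}. As $g\ge-1$, \eqref{close} gives $0\ge1-s_*-C\ve$. Hence $|s_*-1|\le C\ve$, that is, $|T_*|\le C\ve^2$.

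Let $r:=1/K\le1/6$. By \eqref{A1} and \eqref{A2},
\begin{equation}\label{gshape}
5\le g''\le7\ \text{ and }\ -1\le g\le-\tfrac9{10}\quad\text{for }|y|\le r,\qquad 1+g\ge c>0\quad\text{for }|y|\ge r/2.
\end{equation}
Inserting this in \eqref{close}, we obtain, for $0\le s\le s_*$,
\[
4\le W_{yy}(y,s_*)\le8\ \text{ and }\ -2\le W_s\le-\tfrac12\quad\text{for }|y|\le r,\qquad c/2\le W\le C\quad\text{for }|y|\ge r/2.
\]
So $W(\cdot,s_*)$ attains its minimum value $0$ at a point $y_*$ with $|y_*|<r/2$. Taylor's formula gives $W(y,s_*)\sim(y-y_*)^2$ for $|y|\le r$. Integrating $W_s$ from $s$ to $s_*$, we get $W\sim(s_*-s)+(y-y_*)^2$ for $|y|\le r$. With $\alpha_*:=\ve^{3/2}y_*$, we conclude that on $\R\times[-\ve,T_*)$,
\begin{equation}\label{key}
w\sim\sigma+\min\{1,(\alpha-\alpha_*)^2\},\qquad |\dot w|\lesssim1,\qquad\text{and}\quad-\dot w\sim1\ \text{ for $\alpha$ near $\alpha_*$}.
\end{equation}

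Since $|\ddot X|\le C$, the velocity $u$ is bounded. For the same reason, the path $\gamma(t):=X(\alpha_*,t)$ and its derivative have limits $x_*$ and $u_*$ at $T_*$, and
\begin{equation}\label{gamma}
\gamma(t)=x_*-u_*\sigma+O(\sigma^2).
\end{equation}
Step 4 will show that $x_*$ and $u_*$ are also the limits of $\xi$ and $\kappa$.

\medskip
\emph{Step 2: The velocity.}
Let $x=X(\alpha,t)$, $x'=X(\alpha',t)$ and $h=|\alpha-\alpha'|>0$. The differences $x-x'$ and $u(x,t)-u(x',t)$ are the integrals of $w$ and $\dot w$ from $\alpha'$ to $\alpha$. At least half of this interval lies at distance $h/4$ or more from $\alpha_*$. Hence \eqref{key} and the boundedness of $u$ give
\begin{equation}\label{incr}
|x-x'|\gtrsim h\,(\sigma+\min\{1,h^2\}),\qquad |u(x,t)-u(x',t)|\lesssim\min\{1,h\}.
\end{equation}
When $\alpha'=\alpha_*$ and $h\le1$, \eqref{key} gives the two-sided bound
\begin{equation}\label{cubic}
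|x-\gamma(t)|\sim h\,(\sigma+h^2).
\end{equation}

Let $0\le\beta\le1$. By \eqref{incr}, the H\"older quotient is bounded when $h\ge1$, while for $h\le1$,
\[
\frac{|u(x,t)-u(x',t)|}{|x-x'|^\beta}\lesssim\frac{h^{1-\beta}}{(\sigma+h^2)^\beta}\le(\sigma+h^2)^{\frac{1-3\beta}{2}}.
\]
The right side is bounded if $\beta\le1/3$, and it is at most $\sigma^{(1-3\beta)/2}$ if $\beta>1/3$. For the lower bound take $\alpha'=\alpha_*$ and $h=\sigma^{1/2}$, with $\sigma$ small. Then $|x-x'|\sim\sigma^{3/2}$ by \eqref{cubic}, and $|u(x,t)-u(x',t)|\sim\sigma^{1/2}$ by \eqref{key}. Thus $[u(\cdot,t)]_{C^\beta}\gtrsim\sigma^{(1-3\beta)/2}$ for every $\beta\ge0$. This proves (i) and (ii).

\medskip
\emph{Step 3: The density.}
Let $(x,t)$ be close to $(x_*,T_*)$, and write $x=X(\alpha,t)$ and $h=|\alpha-\alpha_*|$. Then $h\le1$ by \eqref{incr}, and \eqref{cubic} gives $h^2\lesssim|x-\gamma(t)|^{2/3}\lesssim\sigma+h^2$. Since $\rho_0\sim1$, it follows that
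\begin{equation}\label{rho}
\rho(x,t)=\frac{\rho_0(\alpha)}{w(\alpha,t)}\sim\frac1{\sigma+h^2}\sim\frac1{\sigma+|x-\gamma(t)|^{2/3}}.
\end{equation}
In particular $\rho$ is large, so $|\rho-1|\sim\rho$.

The last expression in \eqref{rho} changes only by a bounded factor if $\gamma(t)$ is moved by $O(\sigma^{3/2})$. By \eqref{gamma}, we may therefore replace $\gamma(t)$ by $x_*-u_*\sigma$. If $u_*\ne0$, we may not replace it by $x_*$: at $x=\gamma(t)$ we have $\rho\sim\sigma^{-1}$, whereas $(\sigma+|x-x_*|^{2/3})^{-1}\sim\sigma^{-2/3}$. To finish the proof of (iii), it remains to show that $|\xi(t)-\gamma(t)|\lesssim\sigma^{3/2}$.

\medskip
\emph{Step 4: The modulation functions.}
For $|y|\le r$ put
\[
q(y,s):=-\frac{W}{W_s}=-\frac1{\ve\,u_x(X,t)}>0.
\]
By \eqref{close}, $q=-1/g-s+O(\ve)$ in $C^2([-r,r])$. By \eqref{gshape}, $(-1/g)''=g''/g^2-2(g')^2/g^3\ge5$, and $(-1/g)'$ vanishes at $0$. Hence $q_{yy}\ge4$ and $q_y(-r,s)<0<q_y(r,s)$. So $q(\cdot,s)$ has a unique critical point $\eta(s)\in(-r,r)$, and $\eta(0)=0$. The function $\eta$ is $C^1$ by the implicit function theorem. By convexity and \eqref{key},
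\begin{equation}\label{eta}
q(\eta(s),s)+2(\eta(s)-y_*)^2\le q(y_*,s)\lesssim\sigma.
\end{equation}
Define
\[
\xi(t):=X(\ve^{3/2}\eta(s),t),\qquad\kappa(t):=u(\xi(t),t),\qquad\tau(t):=t-\frac1{u_x(\xi(t),t)}=t+\ve q(\eta(s),s).
\]
From \eqref{eta}, \eqref{cubic} and \eqref{incr} we get $0<\tau-t\lesssim\sigma$, $|\xi-\gamma|\lesssim\sigma^{3/2}$ and $|\kappa-\dot\gamma|\lesssim\sigma^{1/2}$. In particular $(\tau,\kappa,\xi)\to(T_*,u_*,x_*)$.

These functions vanish at $t=-\ve$, and we check that they solve \eqref{mod}. Since $\eta$ is a non-degenerate critical point of $q$, we have $u_{xx}=0$ and $u_{xxx}\ne0$ at $(\xi(t),t)$. Differentiating $u$, $u_x$ and $u_{xx}$ along $\xi$ and using \eqref{EP2}, we find
\[
\dot\kappa=(\dot\xi-\kappa)u_x-\phi_x,\qquad \frac{d}{dt}u_x(\xi,t)=-u_x^2-\phi_{xx},\qquad 0=(\dot\xi-\kappa)u_{xxx}-\phi_{xxx}.
\]
As $u_x(\xi,t)=-1/(\tau-t)$, these are the equations \eqref{mod}. Their right sides are locally Lipschitz in $(\tau,\kappa,\xi)$ near this solution, so it is the only one. \qed

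\section{Closure of the bootstrap assumption}\label{sec3}

The potential is controlled by the local mass of the ions, however concentrated that mass may be. The first inequality below is a gradient bound in the manner of Modica \cite{Mo}. For bounds on the electron density on the torus when the ion density is only a measure, see \cite{HI}.

\begin{lemma}\label{pois}
Let $\phi\in H^6(\R)$ solve \eqref{EP3} with $\rho>0$, and suppose that $\int_x^{x+1}\rho\le m$ for all $x$. Then
\[
\phi_x^2\le2e^\phi\qquad\text{and}\qquad e^\phi\le2me^m.
\]
\end{lemma}

\begin{proof}
The function $F:=\phi_x^2/2-e^\phi$ tends to $-1$ at infinity and satisfies $F_x=-\rho\phi_x$. At any critical point of $F$ we thus have $\phi_x=0$, and so $F<0$. Therefore $F$ has no positive maximum, and $F\le0$.

Since $\rho\to1$ at infinity, $m\ge1$. So for the second bound we may suppose that $\phi$ has a positive maximum, at a point $x_0$. On $[x_0,x_0+1]$, the inequality $\phi_{xx}\ge-\rho$ gives $\phi_x\ge-m$, and hence $\phi\ge\phi(x_0)-m$. By Taylor's formula,
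\[
0\ge\phi(x_0+1)-\phi(x_0)=\int_0^1(1-z)(e^\phi-\rho)(x_0+z)\,dz\ge\tfrac12e^{\phi(x_0)-m}-m.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop}}

\emph{Step 1: The life span.}
Since $nW>0$, \eqref{WODE} and \eqref{A3} give $W_{ss}\le K\ve$. Thus
\[
0<W\le1+sg+\tfrac12K\ve s^2\qquad\text{for }0\le s<s_*.
\]
Let $2K\ve\le1$. The right side is nonpositive at $y=0$, $s=1+2K\ve$. Hence $s_*\le1+2K\ve\le2$, and consequently $W\le3K$.

\medskip
\emph{Step 2: The potential.}
Set $m:=7K^2$ and $N:=2me^m$. At $s=0$, Lemma~\ref{pois} and \eqref{A3} give $e^\phi\le N$. Suppose that
\begin{equation}\label{boot}
e^\phi\le2N\qquad\text{for all $x$ and all }s\in[0,s_1],
\end{equation}
where $s_1<s_*$. Then $|W_{ss}|\le C\ve$ on $[0,s_1]$ by \eqref{WODE}. For $|y|\ge1$ we have $g\ge-1+\frac1{2K}$ by \eqref{A2}. As $s\le1+2K\ve$, for such $y$ we get
\[
W\ge1+sg-C\ve\ge\frac1{2K}-2K\ve-C\ve\ge\frac1{4K}.
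\]
In particular $w\ge\frac1{4K}$ for $|\alpha|\ge1$. Now write an arbitrary interval of length one as $X(I,t)$. Then $1=\int_Iw\ge(|I|-2)/(4K)$, so $|I|\le4K+2$. By \eqref{lag} and \eqref{A3}, the mass of $X(I,t)$ is $\int_I\rho_0\le K(4K+3)\le m$. Lemma~\ref{pois} now improves \eqref{boot} to $e^\phi\le N$. Since $\sup_x\phi$ is continuous in time, we conclude that $e^\phi\le N$ and $\phi_x^2\le2N$ for all $s<s_*$.

\medskip
\emph{Step 3: Two derivatives of $W$.}
Let $p(y,s):=\phi_x(X(\alpha,t),t)$. The chain rule, \eqref{EP3} and \eqref{lag} give
\[
n_y=\ve^{3/2}npW,\qquad p_y=\ve^{3/2}(nW-R).
\]
No negative power of $W$ occurs here, and $n$, $p$, $W$ and $\ve R$ are bounded by $C$. Hence $|n_y|+|p_y|\le C$. Differentiating the first identity, we get $|n_{yy}|\le C(1+|W_y|)$. Therefore $\|nW\|_{C^2}\le C(1+\|W\|_{C^2})$, and by \eqref{WODE} and \eqref{A3},
\begin{equation}\label{lin}
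\|W_{ss}\|_{C^2}\le C\ve\,(1+\|W\|_{C^2}).
\end{equation}
For $s_1<s_*$, the number $M:=\sup_{s\le s_1}\|W(\cdot,s)\|_{C^2}$ is finite. Integrating \eqref{lin} twice in $s$ gives $M\le1+2K+C\ve(1+M)$. So $M\le C$ for small $\ve$, and \eqref{lin} yields $\|W_{ss}\|_{C^2}\le C\ve$. \qed

\section{Appendix}

\subsection{Proof of Lemma~\ref{cont}}\label{cont-pf}
Suppose that $T_*<\infty$ and that $u_x$ is bounded. Then $w\sim1$, so $\rho\sim1$. Evaluating \eqref{EP3} at the extrema of $\phi$ shows that $\phi$ is bounded. Testing \eqref{EP3} with $\phi$ gives $\|\phi\|_{H^1}\lesssim\|\rho-1\|_{L^2}$. Moser's inequality $\|e^\phi-1\|_{H^k}\lesssim\|\phi\|_{H^k}$, used in \eqref{EP3} for $k=0,2,4$, then gives $\|\phi\|_{H^6}\lesssim\|\rho-1\|_{H^4}$.

Let $E:=\|\rho-1\|_{H^4}^2+\|u\|_{H^5}^2$. Differentiate \eqref{EP1} up to four times and \eqref{EP2} up to five times. In the $L^2$ energy estimate, the transport terms contribute $O(E)$ after an integration by parts, as do the terms $\partial_x^ku_x$ $(k\le4)$ and $\partial_x^k\phi_x$ $(k\le5)$. Every other term has the form $\partial_x^af\,\partial_x^bu_x$ with $f\in\{\rho-1,u_x\}$ and $a+b\le4$. By the Gagliardo--Nirenberg inequality,
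\[
\|\partial_x^af\,\partial_x^bu_x\|_{L^2}\lesssim\|f\|_{L^\infty}\|u_x\|_{H^4}+\|u_x\|_{L^\infty}\|f\|_{H^4}\lesssim E^{1/2}.
\]
Hence $\dot E\lesssim E$, the computation being justified by mollification. So $E$ stays bounded and $\rho$ stays away from zero. The local existence theorem then extends the solution beyond $T_*$, which is a contradiction. \qed

\subsection{Comparison with the hypotheses of Bae, Kim and Kwon}\label{compare}
Let $\Ub$ be the Burgers profile, defined by $y+\Ub+\Ub^3=0$. In our notation, the hypotheses (1.6)--(1.11) of \cite{BKK} consist of \eqref{A0}, the three equalities in \eqref{A1}, and
\begin{gather}
|g|\le1,\qquad|g'|\le1,\qquad|g''|\le7,\qquad|g'''|\le1,\label{B1}\\
|g-\Ub'|\le\min\Big\{\frac{y^2}{40(1+y^2)},\frac{22}{25(8+|y|^{2/3})}\Big\},\qquad\limsup_{|y|\to\infty}|y|^{2/3}|g|\le\frac12,\label{B2}\\
|\rho_0(x)-1|\le\frac{A}{2(8\ve+|x|^{2/3})},\label{B3}
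\end{gather}
where $A>0$ is an absolute constant. The conditions $g'(0)=0$, $g''(0)=6$ and $|g'''|\le1$ force $g'(1)\ge11/2$, so the constants in \eqref{B1} are too small. We therefore consider the weaker condition $\|g\|_{C^3}\le K_0$, with any $K_0\ge7$, in place of \eqref{B1}.

Let $\ve\le1$ and $K:=\max\{K_0,\|\rho_0\|_{C^2}\}$. Then \eqref{A1} and \eqref{A3} are immediate. To check \eqref{A2}, put $z=\Ub^2$, so that $1+\Ub'=3z/(1+3z)$ and $y^2=z(1+z)^2$. If $z\ge1/6$, then $1+\Ub'\ge1/3$. If $z\le1/6$, then $1+\Ub'\ge2z\ge y^2$. In both cases \eqref{B2} gives
\[
1+g\ge\Big(\frac13-\frac1{40}\Big)\frac{y^2}{1+y^2}\ge\frac{y^2}{K(1+y^2)}.
\]

\subsection{A moving singularity}\label{example}
We construct data that satisfy all the hypotheses of Section~\ref{compare}, with \eqref{B1} weakened as above, and for which $u_*\ne0$. The proof of Theorem~\ref{main} does not depend on this example.

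Take $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$, $\chi=1$ on $[-L,L]$ and $|y\chi'|\le1/4$, and let
\[
u_0(x):=\ve^{1/2}(\chi\Ub)(\ve^{-3/2}x).
\]
Then $g=(\chi\Ub)'$ does not depend on $\ve$, and it equals $\Ub'=-1+3y^2+O(y^4)$ near $0$. The difference $g-\Ub'=(\chi-1)\Ub'+\chi'\Ub$ vanishes on $[-L,L]$. We have $|\Ub|\le|y|^{1/3}$, and $|y|^{2/3}|\Ub'|\to1/3$ at infinity. So for large $L$ this difference is at most $\frac23|y|^{-2/3}$, and \eqref{B2} holds.

Next take $\psi\in C_c^\infty(-1,1)$ with $\psi'(0)\ne0$, and let $\rho_0:=e^\psi-\psi''$, so that $\phi(\cdot,-\ve)=\psi$. If $\psi$ is small in $C^2$, then $\inf\rho_0>0$ and \eqref{B3} holds for all $\ve\le1$. Thus Theorem~\ref{main} applies with $K$ independent of $\ve$. Below, the constants in $O(\cdot)$ do not depend on $\ve$.

By Proposition~\ref{prop}, $u=O(\ve^{1/2})$ and $X-\alpha=O(\ve^{3/2})$. Fix $t<T_*$, and for $x=X(\alpha,t)$ let $J(x):=\int_\alpha^x\rho_0$ be the mass that has crossed $x$. Then $J=O(\ve^{3/2})$ and $J_x=\rho_0-\rho$. The function $Z:=\phi_x-\psi'-J$ vanishes at infinity and satisfies $Z_x=e^\phi-e^\psi$. At a critical point of $Z$ we have $\phi=\psi$, and hence $Z_{xx}=e^\phi(Z+J)$. Applying this at a positive maximum and at a negative minimum gives $\|Z\|_{L^\infty}\le\|J\|_{L^\infty}$. Since $\gamma(t)=O(\ve^{3/2})$, it follows that
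\[
\phi_x(\gamma(t),t)=\psi'(0)+O(\ve^{3/2}).
\]
Moreover, $0=W_y(y_*,s_*)=s_*g'(y_*)+O(\ve)$ by \eqref{close}, so $y_*=O(\ve)$ by \eqref{gshape}. Thus $u_0(\alpha_*)=O(\ve^{3/2})$, and for small $\ve$,
\[
u_*=u_0(\alpha_*)-\int_{-\ve}^{T_*}\phi_x(\gamma(t),t)\,dt=-\ve\psi'(0)+O(\ve^{3/2})\ne0.
\]

\end{document}
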